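\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CS}{\operatorname{CS}}

\begin{document}

\title{The Chern-Simons Master Equation from invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Iacovino's theorem that the Chern-Simons effective
action of any flat connection solves the quantum master equation, and is
independent of choices up to master homotopy and the framing anomaly. We treat
all boundary faces at once, using the fact that a semisimple Lie algebra has no
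invariant $4$-form. We need neither Kontsevich's vanishing lemma nor an analysis
of collapsing subgraphs.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented three manifold $M$, a compact Lie group $G$ with a
nondegenerate invariant symmetric pairing on its Lie algebra, and a flat
principal $G$-bundle over $M$. We write $\g$ both for the adjoint bundle and for
its typical fiber.

For acyclic connections, perturbative Chern-Simons invariants are due to Axelrod
and Singer (\cite{AS}) and Kontsevich (\cite{Ko}); see also \cite{BC}. In general
the invariant is a homotopy class of solutions of the quantum master equation on
$H^*(M,\g)$. Costello (\cite{Co}) obtained it modulo constants. Iacovino
(\cite{Ia}) defined the whole solution by configuration space integrals, and
showed that it is well defined up to master homotopy and a gravitational anomaly.
Independent results for the trivial connection are due to Cattaneo and Mnev
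(\cite{CM}).

The proof in \cite{Ia} applies Stokes' theorem to one graph at a time and sorts
the subgraphs that can collapse. Those with more than two vertices require
Kontsevich's vanishing lemma. Those with two vertices fall into five cases, which
leave terms that have to cancel between different graphs. These two kinds of
faces, hidden and principal, are also treated separately in \cite{BC} and in the
recent work of Mnev and Wernli (\cite{MW}). The point-splitting theory of
\cite{Ia2} avoids vanishing lemmas, but it concerns a differently defined
partition function, whose domains of integration must first be constructed.

In this paper we give a simpler proof of the main theorem of \cite{Ia}
(Theorem~\ref{main} below). We write the exponential of the effective action in
terms of a single integrand $e^W$ on each configuration space, and make no
further use of graphs. The integrand is annihilated by $d+\hbar\Delta$. When any
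number of points collide, the boundary term is an $SO(3)\times G$-invariant
element of degree four of
$$ \operatorname{Sym}(\mathfrak{so}(3)^*)\otimes\Lambda\g^* , $$
where $\mathfrak{so}(3)^*$ has degree two, and it does not involve the center of
$\g$. The only such elements are the multiples of the Pontryagin polynomial. This
one observation covers the hidden faces, the principal faces and the anomaly. We
also dispense with the orthogonality condition imposed on the propagator in
\cite{Ia}, and so we do not have to preserve it in families.

The ingredients have the following sources. The Grassmann algebra notation, the
sum of the propagators over all pairs of points, and the use of
$SO(3)$-invariance come from \cite{AS}. The description of the propagator follows
\cite{BC} and \cite{Ia}, and Lemma~\ref{regular} is a form of the exact sequence
argument of \cite{Ia}. The vanishing of $H^4(\g)$ for semisimple $\g$ is
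classical, and in Costello's obstruction theory it shows that \emph{some}
quantization on $\R^3$ exists (\cite{Co2}, \cite[\S 1.2]{CFG}). Our point is that
the boundary term of the given integrals is itself an invariant cochain, so it
vanishes identically and nothing has to be corrected. Unlike the argument with
graphs, this uses that $\g$ is reductive, which the hypotheses of \cite{Ia}
guarantee. Besides textbook de Rham theory and Lie theory, we assume only the
compactification of configuration spaces that enters the definition of the
action.

\section{Quantum Master Equation}

Here we fix the Batalin-Vilkovisky notation. Let $H=H^*(M,\g)[1]$. By Poincar\'e
duality it has a homogeneous basis made of classes $[\alpha_i]$ of odd form
degree and classes $[\beta_i]$ of even form degree, with
\begin{equation}\label{dual}
\int_M\langle\alpha_i,\beta_j\rangle=\delta_{ij}.
\end{equation}
The corresponding coordinates $x_i$ and $y_i$ are even and odd respectively. On
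the algebra $\mathcal{O}(H)$ that they generate, put
$$ \Delta=\sum_i\partial_{x_i}\partial_{y_i},\qquad
\{f,g\}=\Delta(fg)-(\Delta f)g-(-1)^{|f|}f\Delta g . $$
We give weight one to the coordinates and weight two to $\hbar$, and we complete
$\mathcal{O}(H)[\hbar^{\pm1}]$ with respect to the weight. The quantum master
equation for an even element $S$ is
\begin{equation}\label{master}
\tfrac12\{S,S\}+\hbar\Delta S=0 .
\end{equation}

Now allow coefficients in $\Omega^*(I)$, where $I=[0,1]$. If $\tilde S$ is even
and $\tilde S/\hbar$ has positive weight, then
\begin{equation}\label{expform}
(d+\hbar\Delta)\,e^{\tilde S/\hbar}
=\hbar^{-1}\bigl(d\tilde S+\tfrac12\{\tilde S,\tilde S\}
+\hbar\Delta\tilde S\bigr)\,e^{\tilde S/\hbar}.
\end{equation}
We call $\tilde S$ a master homotopy when this expression vanishes.

\section{Effective action}

For a finite set $V$, let $C_V$ be the compactified configuration space of
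\cite[II, \S 5]{AS}. We write $C_n$ if $V=\{1,\dots,n\}$. We use the following
properties.
\begin{itemize}
\item $C_V$ is a compact manifold with corners whose interior is the space of
injections $z:V\to M$. The maps that forget points extend smoothly.
\item There is one face $\partial_AC_V$ of codimension one for each $A\subset V$
with $|A|\ge2$. Let $V/A$ be the set in which $A$ is replaced by one element $a$.
An interior point of the face is an injection $z:V/A\to M$ together with an
injection $\zeta:A\to T_{z_a}M$, taken modulo translations and positive
dilations.
\item $C_2$ is the oriented blowup of the diagonal of $M^2$. Its boundary is
identified with the bundle of rays $S(TM)$ by the direction of $\zeta_1-\zeta_2$.
For distinct $v,w\in A$, the map $\partial_AC_V\to\partial C_2$ that retains $v$
and $w$ is the direction of $\zeta_v-\zeta_w$.
\end{itemize}

Let $\g_v$ be the pull-back of $\g$ by $z_v$. Forms on $C_V$ take values in
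$\Lambda(\bigoplus_v\g_v)\otimes\mathcal{O}(H)$. They constitute a
supercommutative algebra, in which sections of $\g_v$ are odd. Subscripts denote
pull-backs: $\alpha_v$ for a $\g$-valued form $\alpha$ on $M$, and $Q_{vw}$ for a
form $Q$ on $C_2$ with values in $\g_1\otimes\g_2\subset\Lambda(\g_1\oplus\g_2)$.
We say that $Q$ is \emph{symmetric} if $Q_{12}=Q_{21}$. By $\alpha\otimes\beta$
we mean the product of $\alpha$ at the first point and $\beta$ at the second.

The effective action depends on a \emph{set of data}, namely
\begin{itemize}
\item a Riemannian metric on $M$,
\item a metric connection $\theta$ on $TM$,
\item a graded space $\Psi\subset\Omega^*(M,\g)$ of closed forms containing
exactly one representative of each cohomology class.
\end{itemize}
Take the representatives $\alpha_i,\beta_i$ in $\Psi$ and set
\begin{equation}\label{psiK}
\psi=\sum_i(x_i\alpha_i+y_i\beta_i),\qquad
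K=\sum_i(\alpha_i\otimes\beta_i+\beta_i\otimes\alpha_i).
\end{equation}
In our algebra $\alpha_i$ is even and $\beta_i$ is odd. So $\psi$ is even and $K$
is symmetric.

\subsection{Propagator}

In an oriented orthonormal frame, regard $\theta$ as an $\R^3$-valued $1$-form,
with $\nabla u=du-\theta\times u$ and curvature
$F=d\theta-\frac12\theta\times\theta$. The Pontryagin form is
$p(\theta)=F\cdot F/4\pi^2$. Let $u\in S^2$ be the fiber coordinate of $S(TM)$
and $\omega$ the area form of $S^2$. Define $\eta$ by
\begin{equation}\label{eta}
4\pi\eta=\omega+d(\theta\cdot u)
=\tfrac12\,u\cdot(\nabla u\times\nabla u)+u\cdot F .
\end{equation}
The second expression shows that $\eta$ is a global form on $S(TM)$. The first
shows that it is closed, is odd under $u\mapsto-u$, and has integral one on each
fiber. Let $I_\g\in\g_1\otimes\g_2$ be the parallel section over the diagonal
that is dual to the pairing. Exchanging the two points reverses both $\eta$ and
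$I_\g$, so $\eta I_\g$ is symmetric.

A \emph{propagator} is a symmetric form $P\in\Omega^2(C_2,\g_1\otimes\g_2)$ with
\begin{equation}\label{prop}
dP=-K,\qquad P|_{\partial C_2}=\eta I_\g+\phi ,
\end{equation}
where $\phi$ is pulled back from $M$. We call a $\g_1\otimes\g_2$-valued form on
$C_2$ \emph{regular} if its restriction to $\partial C_2$ is pulled back from
$M$.

\begin{lemma}\label{regular}
Every closed regular form can be written as $h+d\lambda$, with
$h\in\Psi\otimes\Psi$ and $\lambda$ regular.
\end{lemma}

\begin{proof}
The complex of regular forms contains the complex of forms on $M^2$, and both
restrict onto $\Omega^*(M,\g\otimes\g)$. The kernels are the relative de Rham
complexes of $(C_2,\partial C_2)$ and $(M^2,\text{diagonal})$, and the map
between them is a quasi-isomorphism by excision. By the five lemma, regular forms
compute the cohomology of $M^2$. This is $\Psi\otimes\Psi$ by the K\"unneth
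formula.
\end{proof}

\begin{lemma}\label{existence}
Every set of data has a propagator.
\end{lemma}

\begin{proof}
Extend $\eta I_\g$ to a $2$-form $N$ on $C_2$. Then $K+dN$ is closed and regular,
so $K+dN=h+d\lambda$ as in Lemma~\ref{regular}. Let $\tau\in\Psi\otimes\Psi$ have
degree three. By (\ref{dual}) and Stokes' theorem,
$$ \int_{C_2}\langle K,\tau\rangle=\int_M\langle I_\g,\tau\rangle
=-\int_{C_2}\langle dN,\tau\rangle,\qquad
\int_{C_2}\langle d\lambda,\tau\rangle=0 . $$
Poincar\'e duality gives $h=0$. Take for $P$ the symmetric part of $N-\lambda$.
\end{proof}

\subsection{Effective Action}

Define $\Tr:\Lambda^3\g\to\R$ by $\Tr(X_1X_2X_3)=\langle X_1,[X_2,X_3]\rangle$.
For a form $\Phi$ on $C_V$, the expression $\int_{C_V}\Tr\Phi$ means that we take
the trace and integrate at every point $v\in V$. To fix the signs, choose a
positive volume form $\mu$ on $M$. Keep only the terms of $\Phi$ of the type
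$f\prod_v(\mu_vY_v)$ with $Y_v\in\Lambda^3\g_v$, and integrate $f\prod_v\Tr Y_v$
against the product measure. The factors $\mu_vY_v$ are even. Hence this operation
is even, needs no ordering of $V$, and obeys Fubini's theorem without signs.

Let $\gamma$ be a trivalent graph, possibly with external edges and with edges
from a vertex to itself. Let $\omega_\gamma$ be the product of a factor $\psi_v$
for each external edge at $v$ and a factor $P_{vw}$ for each edge joining $v$ and
$w$. Here $P_{vv}$ stands for $\phi_{vv}$, the image of $\phi$ in
$\Lambda^2\g_v$. The effective action is
\begin{equation}\label{action}
S=\sum_\gamma\frac{\hbar^{l(\gamma)}}{|\Aut\gamma|}
\int_{C_{V(\gamma)}}\Tr\omega_\gamma .
\end{equation}
The sum runs over connected graphs, $V(\gamma)\neq\emptyset$ is the set of
vertices, $l(\gamma)$ is the first Betti number, and automorphisms act on
half-edges. A graph with $n$ vertices contributes to $S/\hbar$ in weight $n$.

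Given two sets of data, join the metrics by a path. Let $\tilde\theta$ be any
metric connection on the bundle $TM\times I\to M\times I$ that restricts to the
given connections at the ends. (Adding a trivial line gives a connection on
$T(M\times I)$ with the same Pontryagin form.)

\begin{theorem}\label{main}
For every set of data and every propagator, $S$ solves the master equation
(\ref{master}).

There is a series $\beta(\hbar)$, depending only on the Lie algebra and its
pairing, with the following property. For any two such effective actions $S_0$
and $S_1$ there is an even $\tilde S$, with coefficients in $\Omega^*(I)$, which
restricts to $S_0$ and $S_1$ at the ends and satisfies
\begin{equation}\label{anomaly}
d\tilde S+\tfrac12\{\tilde S,\tilde S\}+\hbar\Delta\tilde S
=\beta(\hbar)\int_Mp(\tilde\theta).
\end{equation}
\end{theorem}

The second statement follows from Lemma~\ref{extension} and
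Proposition~\ref{homotopy} below. For the first, apply
Proposition~\ref{homotopy} to forms and a connection pulled back along the
projection that forgets $I$. Then $d\tilde S$ and $p(\tilde\theta)$ are both
zero.

\begin{remark*}
In \cite{Ia} the propagator is also required to be orthogonal to
$\Psi\otimes\Psi$. This can be arranged by subtracting an element of
$\Psi\otimes\Psi$, and the theorem covers such propagators in particular. The
sign of $K$ in (\ref{prop}) is a convention. Reversing all $y_i$ and $\beta_i$
preserves $\psi$ and reverses $K$ and $\Delta$, and (\ref{anomaly}) then holds
with the $dt$-component of $\tilde S$ reversed.
\end{remark*}

As usual, a framing of $M$ removes the anomaly. Make the framing orthonormal for
each metric by the Gram-Schmidt process. Let $\CS$ be the integral over $M$ of
the Chern-Simons form in this frame, normalized so that
$d\CS(\tilde\theta)=\int_Mp(\tilde\theta)$.

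\begin{corollary}
For framed $M$, the master homotopy class of $S-\beta(\hbar)\CS(\theta)$ depends
neither on the data nor on the propagator.
\end{corollary}

\begin{proof}
The function $\CS(\tilde\theta)$ is constant on $H$. So by (\ref{anomaly}),
$\tilde S-\beta(\hbar)\CS(\tilde\theta)$ is a master homotopy.
\end{proof}

\section{Invariance}

\subsection{Extended propagator}

Formula (\ref{eta}) applied to $\tilde\theta$ gives a closed form $\tilde\eta$ on
$S(TM)\times I$. An \emph{extended propagator} consists of closed forms
$\tilde\alpha_i,\tilde\beta_i$ on $M\times I$, of the same degrees as
$\alpha_i,\beta_i$, and a symmetric $2$-form $\tilde P$ on $C_2\times I$ with
\begin{equation}\label{fprop}
d\tilde P=-\tilde K,\qquad
\tilde P|_{\partial C_2\times I}=\tilde\eta I_\g+\tilde\phi .
\end{equation}
Here $\tilde\phi$ is pulled back from $M\times I$, and $\tilde\psi,\tilde K$ are
built from $\tilde\alpha_i,\tilde\beta_i$ as in (\ref{psiK}). Regular forms on
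$C_2\times I$ are defined as before, with $M\times I$ in place of $M$.

\begin{lemma}\label{extension}
Any two triples $(\alpha_i^0,\beta_i^0,P^0)$ and $(\alpha_i^1,\beta_i^1,P^1)$,
coming from two sets of data and their propagators, are the ends of an extended
propagator.
\end{lemma}

\begin{proof}
Write $\alpha_i^1-\alpha_i^0=d\chi_i$ and put
$\tilde\alpha_i=\alpha_i^0+d(t\chi_i)$. Define $\tilde\beta_i$ in the same way.
Extend $\tilde\eta I_\g$ to a symmetric form $N'$ on $C_2\times I$, and put
$N=N'-N'|_0+P^0$. The form $R=\tilde K+dN$ is closed, regular and symmetric, and
$R|_0=0$. Therefore
$$ P'=N-\int_0^t\iota_{\partial_t}R $$
is symmetric, satisfies (\ref{fprop}), and has $P'|_0=P^0$.

It remains to correct the end $t=1$. By Lemma~\ref{regular} we have
$P^1-P'|_1=h+d\lambda$, and by averaging we may take $h$ and $\lambda$ symmetric.
We can then write $h=\tilde h|_1$, where
$$ \tilde h=Q_{12}+Q_{21},\qquad
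Q=\sum_i(\alpha_i'\otimes\tilde\beta_i+\beta_i'\otimes\tilde\alpha_i), $$
and $\alpha_i',\beta_i'$ are constant linear combinations of the
$\tilde\alpha_j,\tilde\beta_j$, of degree one less than $\alpha_i,\beta_i$
respectively. The form
$$ \tilde P=P'+t\tilde h+d(t\lambda) $$
has the required ends and boundary behavior, and
$d\tilde P=-(\tilde K-dt\,\tilde h)$. Now replace $\tilde\alpha_i$ by
$\tilde\alpha_i-dt\,\alpha_i'$ and $\tilde\beta_i$ by
$\tilde\beta_i-dt\,\beta_i'$. These forms are still closed and have the same
ends, and $\tilde K$ becomes $\tilde K-dt\,\tilde h$.
\end{proof}

\subsection{Master Homotopy}

Fix an extended propagator. Define $\tilde S$ by (\ref{action}), using
$\tilde\psi$ and $\tilde P$ and integrating along the fibers of
$C_V\times I\to I$. The integrals commute with restriction to $t=0$ and $t=1$.
For a finite set $V$, put
$$ W_V=\sum_{v\in V}\tilde\psi_v+\frac\hbar2\sum_{v,w\in V}\tilde P_{vw},
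\qquad Z_{|V|}=\int_{C_V}\Tr e^{W_V}, $$
where the terms $\tilde P_{vv}=\tilde\phi_{vv}$ are included and $Z_0=1$. Then
\begin{equation}\label{wick}
e^{\tilde S/\hbar}=\sum_{n\ge0}\frac{Z_n}{n!\,\hbar^n}.
\end{equation}
This is the usual Feynman expansion. The summands of $W_V$ are even, so $e^{W_V}$
is a sum over the graphs with vertex set $V$. A graph with $E$ internal edges has
coefficient $\hbar^E$ divided by the number of its automorphisms that fix every
vertex, and the trace retains the trivalent graphs. Thus the right side of
(\ref{wick}) is the sum over all isomorphism classes of trivalent graphs, with
coefficients $\hbar^{E-n}/|\Aut\gamma|$. The integrals are multiplicative under
disjoint union, and $E-n=l(\gamma)-1$ for connected $\gamma$. This gives
(\ref{wick}).

To compute boundary terms we need a classical fact. It follows from Hopf's
theorem on the cohomology of compact groups, but a direct proof is short.

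\begin{lemma}\label{four}
An invariant alternating $4$-form $f$ on a semisimple Lie algebra is zero.
\end{lemma}

\begin{proof}
Let $e_i,e^i$ be dual bases for the Killing form $\kappa$. Let $\Omega_{jk}f$ be
obtained from $f$ by applying $\ad e_i$ to the $j$-th argument and $\ad e^i$ to
the $k$-th, and summing over $i$. Then $\Omega_{jk}=\Omega_{kj}$ and
$\Omega_{jj}=1$. Invariance gives $\sum_k\Omega_{jk}f=0$ for each $j$. Adding
these equations for $j=1,2$ and subtracting those for $j=3,4$, we find
$\Omega_{12}f=\Omega_{34}f$.

The map $X\otimes Y\mapsto\sum_i[e_i,X]\wedge[e^i,Y]$ factors through the
bracket. Indeed, by the Jacobi identity, its pairing with $X'\wedge Y'$ is
$$ \kappa([X,X'],[Y,Y'])-\kappa([X,Y'],[Y,X'])=\kappa([X,Y],[X',Y']). $$
So $\Omega_{12}f=\Omega_{34}f$ has the form $T([X_1,X_2],[X_3,X_4])$. The
bilinear form $T$ is unique because the bracket is onto, and hence it is
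invariant. Therefore $-f=(\Omega_{12}+\Omega_{13}+\Omega_{14})f$ is the cyclic
sum in $X_2,X_3,X_4$ of $T(X_1,[X_2,[X_3,X_4]])$, which is zero.
\end{proof}

Let $A$ be a set with $m\ge2$ elements. Let $\pi_A:\mathcal{S}_A\to M\times I$ be
the bundle of injections $A\to T_zM$ modulo translations and positive dilations.
Its fibers have dimension $3m-4$, and over it every $\g_v$ is a copy of $\g$. Put
$$ U_A=\frac12\sum_{v\ne w\in A}(\tilde\eta I_\g)_{vw}. $$
Let $\sigma:\Lambda\g\to\Lambda(\bigoplus_{v\in A}\g_v)$ be the algebra map
induced by the diagonal embedding of $\g$. For $X\in\Lambda^k\g$ define
$$ c_A(X)=(\pi_A)_*\Tr_A\bigl(e^{\hbar U_A}\sigma(X)\bigr). $$
Here $\Tr_A$ takes the trace at every point of $A$, and we order $A$ to fix its
sign and to orient the fibers. The integral converges because the integrand
extends smoothly to the compact face $\partial_AC_A\times I$.

\begin{lemma}\label{face}
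If $k>0$ then $c_A(X)=0$. Moreover $c_A(1)=b_m\hbar^{3m/2}p(\tilde\theta)$, where
the number $b_m$ depends only on $m$, the Lie algebra and its pairing, and is
zero for odd $m$.
\end{lemma}

\begin{proof}
The trace selects the power $(\hbar U_A)^j$ with $2j+k=3m$. So $c_A(X)$ is a form
of degree $2j-(3m-4)=4-k$, and it is zero if there is no such integer $j$.

Fix a point of $M\times I$, and choose an oriented orthonormal frame in which
$\tilde\theta$ vanishes at that point. Over this point
$4\pi\tilde\eta=\omega+u\cdot F$. Hence $c_A(X)=\hbar^jf_X(F)$, where $f_X$ is
the universal polynomial on $\R^3$ obtained by treating $F$ as a constant vector
in the fiber integral. It is homogeneous of degree $(4-k)/2$. Rotating the
configuration shows that it is $SO(3)$-invariant, so it is a polynomial in
$F\cdot F$. Thus $f_X=0$ unless $k=0$ or $k=4$. For $k=0$ it is a multiple of
$F\cdot F$, as claimed.

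For $k=4$ it is a constant, and $X\mapsto f_X$ is an alternating $4$-form on
$\g$. This form is invariant, because $\Tr$ and $I_\g$ are invariant and $\sigma$
is equivariant. It vanishes when one argument is central, because $\Tr$ does. It
therefore descends to the quotient of $\g$ by its center, which is semisimple
since $G$ is compact. By Lemma~\ref{four} it is zero.
\end{proof}

\begin{proposition}\label{homotopy}
For every extended propagator, $\tilde S$ satisfies (\ref{anomaly}), with a
series $\beta(\hbar)$ that depends only on the Lie algebra and its pairing.
\end{proposition}

\begin{proof}
Let $|V|=n$. Since $\tilde\eta I_\g$ is closed, (\ref{fprop}) gives
$d\tilde P_{vw}=-\tilde K_{vw}$ for $v=w$ as well as for $v\ne w$. Hence
$$ \hbar\Delta e^{W_V}
=\hbar\sum_i\sum_{v,w}(\tilde\alpha_i)_v(\tilde\beta_i)_w\,e^{W_V}
=\frac\hbar2\sum_{v,w}\tilde K_{vw}\,e^{W_V}
=-d\,e^{W_V}. $$
The trace is parallel. So by Stokes' theorem, $(d+\hbar\Delta)Z_n$ is the sum of
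the integrals of $\Tr e^{W_V}$ over the suitably oriented faces $\partial_AC_V$.

On the face $\partial_AC_V$ all the points of $A$ lie at $z_a$. With $\sigma$
acting on $\g_a$ and fixing the other $\g_w$, we have for $w\notin A$
$$ \sum_{v\in A}\tilde\psi_v=\sigma(\tilde\psi_a),\qquad
\sum_{v\in A}\tilde P_{vw}=\sigma(\tilde P_{aw}),\qquad
\sum_{v,v'\in A}\tilde P_{vv'}=2U_A+\sigma(\tilde P_{aa}). $$
The last identity is the boundary condition in (\ref{fprop}), together with
$\tilde P_{vv}=\tilde\phi_{vv}$. Adding up, we get on this face
\begin{equation}\label{factor}
e^{W_V}=e^{\hbar U_A}\,\sigma\bigl(e^{W_{V/A}}\bigr).
\end{equation}
Taking the traces at $A$ and integrating over $\zeta$ therefore applies $c_A$ to
the $\Lambda\g_a$ factor of $e^{W_{V/A}}$. By Lemma~\ref{face}, only the part of
degree zero in $\g_a$ survives, and this part is $e^{W_{V\setminus A}}$. It does
not depend on $z_a$. So if $|A|=m$, the face contributes
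$$ \epsilon_m\,b_m\hbar^{3m/2}\Bigl(\int_Mp(\tilde\theta)\Bigr)Z_{n-m}. $$
The orientation sign $\epsilon_m$ is the same as in the case $V=A$. This is
because near the interior of the face $C_V$ is an open subset of
$C_A\times C_{V\setminus A}$, and the operation $\int_{C_{V\setminus A}}\Tr$ is
even.

There are $\binom nm$ such faces. Divide by $n!\,\hbar^n$, sum over $m$ and $n$,
and use (\ref{wick}). The result is
$$ (d+\hbar\Delta)\,e^{\tilde S/\hbar}
=\hbar^{-1}\beta(\hbar)\Bigl(\int_Mp(\tilde\theta)\Bigr)e^{\tilde S/\hbar},
\qquad
\beta(\hbar)=\sum_{m\ge2\text{ even}}\frac{\epsilon_mb_m}{m!}\,\hbar^{1+m/2}. $$
By (\ref{expform}), this is (\ref{anomaly}).
\end{proof}

\end{document}
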